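# Covariate Adjustment in Randomized Clinical Trials with Missing Outcomes and Nonignorably Missing Binary Covariates

Claude

*Autonomous unpublished manuscript*

## Abstract

When outcomes are missing in a randomized trial, baseline covariates are needed to remove bias, and it then matters why the covariates themselves are missing. Existing methods that let a covariate's missingness depend on its own value rely on parametric restrictions or completeness conditions. We show that neither is needed for binary covariates. Suppose that the missingness indicators and the follow-up data are mutually independent given the true covariates, on which each indicator may depend in an arbitrary unknown way. Then the average treatment effect, and every other estimand obtained by standardizing over the covariates, is identified, even when the covariate distribution is not. The conclusion fails for a covariate with three levels, and under each of three relaxations of the independence assumption. With $N$ patients and $J$ covariates, and under bounds on interactions, a balancing estimator attains the complete-data minimax rate $\sqrt{\log J/N}$. It needs no imputation model, no fitted model for covariate missingness and no complete cases. When each covariate's missingness depends only on its own value, we also give a doubly robust, asymptotically normal weighting estimator.

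## 1 Introduction

Baseline covariates serve two purposes in a randomized trial. If every outcome is observed, they only improve precision. Missing covariate values can then be handled by adding missingness indicators to the adjustment model, whatever caused the missingness (Zhao and Ding, 2024). If some outcomes are missing, the covariates must also account for who dropped out. Mishandling the incomplete covariates then biases the estimated average treatment effect (ATE), just as it does in an observational study.

Four approaches are available for the second problem.

*(i)* One may assume that dropout depends on a covariate only when that covariate is recorded (Rosenbaum and Rubin, 1984). Chang et al. (2022) developed a weighting method for trials under this assumption, and Zhao, Ding and Li (2024) studied the efficiency of such methods. The assumption is doubtful when, for example, smokers tend to drop out whether or not they reported smoking.

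*(ii)* One may exclude *self-censoring*, the dependence of a covariate's missingness on its own value (Robins, Rotnitzky and Zhao, 1994; Malinsky, Shpitser and Tchetgen Tchetgen, 2022; Wen and McGee, 2025).

*(iii)* One may allow self-censoring and impose parametric restrictions or a *completeness* condition, which requires other variables to carry full information about the incomplete ones (Ding and Geng, 2014; Miao and Tchetgen Tchetgen, 2018; Yang, Wang and Ding, 2019; Li et al., 2023). With $J$ binary covariates, the rank condition of Yang, Wang and Ding requires an outcome with at least $2^J$ values.

*(iv)* One may target conditional effects instead of the ATE (Zuo, Wang and Yang, 2026).

Two questions remain. First, can the ATE be identified under self-censoring without completeness? Second, can it be estimated when there are so many incomplete covariates that no patient has a complete record? Chang et al. also asked for doubly robust estimators with missing covariates, and for methods that cover survival outcomes.

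We answer both questions affirmatively for binary covariates, such as smoking status or a history of asthma. The starting point is that a patient's recorded "yes" answers and recorded "no" answers are two conditionally independent measurements of the true covariates. Each measurement is automatically invertible. This leads to three results.

- **Identification (Theorem 1).** Every standardized estimand is identified, including survival curves under covariate-dependent censoring. Each recording probability may be an arbitrary positive function of all the covariates. Proposition 1 gives the limits of this result.
- **Optimal rate (Theorem 2).** Under bounds on interactions, nonignorable missingness changes the minimax error by at most a constant factor. With no restriction on the mechanism, exponentially many patients can be necessary (Proposition 2).
- **Inference (Theorem 3).** Under self-censoring, a simple weighting estimator is asymptotically normal if either a logistic dropout model or a linear outcome model is correct.

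The closest earlier result is Corollary 1 of Ding and Geng (2014). It identifies the joint distribution with one binary covariate that is associated with the follow-up data, and identification for $J=1$ essentially follows from it. Our independence assumption is stronger than that of Yang, Wang and Ding, and it excludes the residual association among indicators that Li et al. allow. In exchange, we need no completeness condition.

Once two measurements are available, we use bridge functions and their doubly robust identity from proximal causal inference (Miao, Geng and Tchetgen Tchetgen, 2018; Kallus, Mao and Uehara, 2021; Cui et al., 2024). Theorem 1 is also related to identification from three conditionally independent views (Allman, Matias and Rhodes, 2009; Kuroki and Pearl, 2014; Deaner, 2022). Those works assume that suitable proxies exist. Here the incomplete record supplies them, and different covariate values need not have different follow-up distributions.

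Section 2 sets up the problem with complete covariates. Section 3 contains the results and proofs, Section 4 gives a numerical illustration, and Section 5 discusses limitations.

## 2 Covariate adjustment with complete covariate data

Consider $N$ independent and identically distributed patients with covariates $X\in\{0,1\}^J$. Treatment $Z$ is randomized with known probabilities $\pi_z=\Pr(Z=z)>0$. The outcome is $Y=Y(Z)$, with $|Y|\le1$, and $R^y$ indicates that it is observed. The ATE is $\tau=\psi_1-\psi_0$, where $\psi_z=E\{Y(z)\}$.

We usually fix an arm $z$ and omit its subscript. Define
$$
A=\frac{1(Z=z)R^y}{\pi},\qquad p(x)=\Pr(R^y=1\mid Z=z,X=x),\qquad m(x)=E\{Y(z)\mid X=x\}.
$$

**Assumption 1.** $R^y$ is independent of $Y$ given $(Z,X)$, and $p(x)>0$ in both arms.

Thus dropout depends on the true covariates. We have $E(A\mid X)=p(X)$ and $E(AY\mid X)=p(X)m(X)$.

Let $O=(Z,R^y,R^yY)$ be the follow-up record. Write $K_x$ for its conditional distribution given $X=x$, and $K_x\phi=E\{\phi(O)\mid X=x\}$. Then
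$$
\psi=E\{F(K_X)\},\qquad F(K)=K(AY)/K(A). \tag{1}
$$

We call an estimand *standardized* if it is determined by the distribution of the random measure $K_X$. This definition makes sense for any follow-up record $O$. It covers every quantity computed within covariate strata and then averaged, and every function of such averages. Examples are marginal odds ratios, differences of outcome quantiles, the distribution of the conditional treatment effect, and survival curves when censoring is independent given $(Z,X)$. In an observational study without unmeasured confounding, it also covers the ATE and the overlap-weighted effect.

The distribution of $X$ is arbitrary and need not have full support. Functions of $x$ are defined on the whole cube, with values off the support chosen in any way consistent with the stated assumptions. We write $\mathbb P_N$ for the sample average and $x_S=\prod_{j\in S}x_j$ for $S\subseteq\{1,\dots,J\}$.

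## 3 Covariate adjustment with incomplete data

Let $R_j=1$ if $X_j$ is recorded, and put $q_j(x)=\Pr(R_j=1\mid X=x)$.

**Assumption 2.** Given $X$, the variables $R_1,\dots,R_J,O$ are mutually independent, and $q_j(x)\ge q>0$ for all $j$ and $x$.

The functions $q_j$ are unknown. Each may depend on $x_j$ and on every other covariate, recorded or not. Define
$$
U_j=R_jX_j,\qquad W_j=R_j(1-X_j).
$$
The vector $U$ marks the recorded "yes" answers and $W$ marks the recorded "no" answers. The observed data are exactly $(U,W,O)$.

### 3.1 Identification without completeness

**Lemma 1.** *Under Assumption 2:*

*(a) $U$, $W$ and $O$ are mutually independent given $X$.*

*(b) For every function $f$ on $\{0,1\}^J$, there are unique functions $h_f$ and $w_f$ on $\{0,1\}^J$ such that*
$$
E\{h_f(U)\mid X=x\}=f(x)=E\{w_f(W)\mid X=x\}\quad\text{for all }x.
$$
*Both are bounded by $C\max|f|$, where $C$ depends only on $(J,q)$.*

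*Proof.* Given $X=x$, the vector $U$ is a function of $(R_j:x_j=1)$ and $W$ is a function of $(R_j:x_j=0)$. These sets of indicators are disjoint, which proves (a).

The matrix $\Pr(U=u\mid X=x)$ vanishes unless $u\le x$ coordinatewise. It is therefore triangular when vectors are ordered by their number of ones. Its entries lie in $[0,1]$ and its diagonal entries are at least $q^J$, so back substitution gives (b) for $U$. The same argument applies to $W$ with $1-x$ in place of $x$. ∎

We call $h_f$ and $w_f$ the *bridges* of $f$. They depend on the unknown mechanism, which need not be identified. For instance, the prevalence of a self-censored covariate that is independent of all other variables cannot be determined. The next theorem shows that such ambiguities never affect a standardized estimand.

Let $\mathcal F$ be a class of functions of $O$ that are bounded by one in absolute value, and suppose it contains the constant $1$. Define
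$$
d(K,K')=\sup_{\phi\in\mathcal F}|K\phi-K'\phi|,\qquad
\Delta(P,P')=\sup_{\phi\in\mathcal F}\max_{u,v}\bigl|(E-E')\{\phi(O)1(U=u,W=v)\}\bigr|.
$$
The distance $\Delta$ involves only the observed data.

**Theorem 1.** *Let $P$ and $P'$ satisfy Assumption 2, with an arbitrary follow-up record $O$.*

*(a) If they have the same observed-data distribution, then the distribution of $K_X$ under $P$ equals that of $K'_X$ under $P'$. Hence every standardized estimand is identified. Under Assumption 1, this includes the ATE.*

*(b) If $|F|\le1$ and $|F(K)-F(K')|\le d(K,K')$ on a set containing all the $K_x$ and $K'_x$, then*
$$
|E\,F(K_X)-E'F(K'_X)|\le C\,\Delta(P,P'),
$$
*where $C$ depends only on $(J,q)$.*

*Proof.* We construct a signed coupling of the two covariate distributions. Let $h_x$ be the $U$-bridge, under $P$, of the indicator of the point $x$. Let $w'_y$ be the $W$-bridge, under $P'$, of the indicator of $y$. Set
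$$
\Gamma(x,y)=E\{h_x(U)w'_y(W)\},\qquad \Gamma'(x,y)=E'\{h_x(U)w'_y(W)\}.
$$
Uniqueness of bridges gives $\sum_xh_x=\sum_yw'_y=1$. Therefore
$$
\sum_y\Gamma(x,y)=P(X=x),\qquad \sum_x\Gamma'(x,y)=P'(X=y).
$$
It follows that, for every $F$,
$$
E\,F(K_X)-E'F(K'_X)=\sum_{x,y}\Gamma(x,y)\{F(K_x)-F(K'_y)\}+\sum_{x,y}(\Gamma-\Gamma')(x,y)F(K'_y). \tag{2}
$$

By Lemma 1(a),
$$
E\{h_x(U)w'_y(W)\phi(O)\}=E\bigl[1(X=x)\,E\{w'_y(W)\mid X\}\,K_X\phi\bigr]=\Gamma(x,y)K_x\phi .
$$
Symmetrically, the expectation of the same observed variable under $P'$ is $\Gamma'(x,y)K'_y\phi$. Lemma 1(b) thus gives a constant $C_1=C_1(J,q)$ such that
$$
|\Gamma(x,y)K_x\phi-\Gamma'(x,y)K'_y\phi|\le C_1\Delta\qquad(\phi\in\mathcal F).
$$
Taking first $\phi=1$ and then the supremum over $\phi$, we obtain
$$
|\Gamma(x,y)-\Gamma'(x,y)|\le C_1\Delta,\qquad |\Gamma(x,y)|\,d(K_x,K'_y)\le2C_1\Delta. \tag{3}
$$
Substituting (3) in (2) proves (b), with $C=3\cdot4^JC_1$.

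For (a), let $\mathcal F$ contain all measurable functions bounded by one. Since $\Delta=0$, (3) shows that $\Gamma=\Gamma'$ and that $\Gamma(x,y)=0$ unless $K_x=K'_y$. So (2) vanishes for every $F$. ∎

Part (b) gives uniform root-$N$ estimation for fixed $J$ and finite $\mathcal F$. Choose a law $\hat P$ in the model that minimizes $\Delta(\mathbb P_N,\hat P)$ to within $1/N$. Then $\Delta(\hat P,P)\le2\Delta(\mathbb P_N,P)+1/N$, whose expectation is $O(N^{-1/2})$ uniformly in $P$. For the ATE with $p\ge\eta>0$, apply (b) to a multiple of the function in (1), with $\mathcal F=\{1,\pi A,\pi AY\}$. The bound does not deteriorate near laws at which the mechanism is unidentified.

Other covariates can be accommodated in two ways. If Assumption 2 holds conditionally on fully observed covariates $V$ of any type, apply part (a) given $V$. Alternatively, the observed parts of further covariates can be included in $O$, provided that Assumption 2 holds for the enlarged record.

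The ATE also has an explicit weighting formula. For any functions $h$ and $w$, put $\bar h=E\{h(U)\mid X\}$ and $\bar w=E\{w(W)\mid X\}$. Lemma 1(a) gives the proximal identity
$$
E\bigl[h(U)+Aw(W)\{Y-h(U)\}\bigr]-\psi=E\{(p\bar w-1)(m-\bar h)\}. \tag{4}
$$
Taking $h=h_m$ shows that
$$
\psi=E\{Aw(W)Y\}\quad\text{whenever}\quad E\{Aw(W)\mid U\}=1. \tag{5}
$$
The bridge $w_{1/p}$ always satisfies the condition in (5). The missing-indicator method uses $U$ and $W$ together as predictors. In (5) they have separate roles: the weights depend on the recorded "no" answers and are chosen to balance the recorded "yes" answers.

### 3.2 Limits of identification

**Proposition 1.** *Retain Assumption 1 and positive recording probabilities. The ATE is not identified if the model is enlarged to allow any one of the following:*

*(a) a partially observed covariate with three levels;*

*(b) dependence between two recording indicators given $X$;*

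*(c) dependence between a recording indicator and dropout given $X$;*

*(d) dependence between a recording indicator and the outcome given $X$.*

*Proof.* Let the control arm have $Y=0$ and no dropout, and let $Y(1)$ be binary. In each case we give two laws, indexed by a sign, with the same observed-data distribution. Take $\epsilon>0$ small.

(a) For $x=0,1,2$, let $p(x)=(1+x)/4$, $m(x)=1/\{8p(x)\}$ and $g=(1,-2,1)$. Set
$$
\Pr(X=x,R=1)=1/6,\qquad \Pr(X=x,R=0)=1/6\pm\epsilon g(x).
$$
The distribution $K_x$ is affine in $x$, so $\sum_xg(x)K_x=0$ and the observed law does not depend on the sign. However, $\sum_xg(x)m(x)=1/6$, so the ATEs differ by $\epsilon/3$.

(b) Take $J=2$ and use the same $p$ and $m$, evaluated at $x_1+x_2$. Set
$$
\Pr(X=x,R=r)=1/16\pm\epsilon(-1)^{x_1+x_2}1\{r=(0,0)\}. \tag{6}
$$
The calculation in (a) applies unchanged.

(c) Take $J=1$ and $Y(1)=X$. Set $\Pr(X=x,R=1)=1/4$ and $\Pr(X=x,R=0)=1/4\pm\epsilon(2x-1)$. Choose dropout so that $\Pr(X=x,R=r,R^y=1\mid Z=1)=1/8$ for all $x$ and $r$. The observed laws agree, while $\tau=1/2\pm\epsilon$.

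(d) Take $J=1$, with $(X,R)$ uniform, $p(0)=1/4$ and $p(1)=3/4$. Let the conditional mean of $Y(1)$ be $1/2$ when $R=1$. When $R=0$, let it be $1/2\pm3\epsilon$ at $X=0$ and $1/2\mp\epsilon$ at $X=1$. The perturbations cancel among responders, while $\tau=1/2\pm\epsilon/2$. ∎

Even within the model, identification does not guarantee a practical sample size.

**Proposition 2.** *For every $J\ge3$, there are two laws satisfying Assumptions 1 and 2 with $q=1/6$, and with $p$ and $m$ fixed functions of $(x_1,x_2)$, such that every estimator $\hat\tau$ satisfies*
$$
\Pr(|\hat\tau-\tau|\ge1/192)\ge(1-N2^{2-J})/2
$$
*under at least one of them.*

*Proof.* Start from (6) with $\epsilon=1/32$, so that the ATEs differ by $1/96$. Given $(X_1,X_2)$, the two indicators have a common mean $\mu\in\{4/9,4/7\}$ and covariance $c=\mu(1/2-\mu)$.

Add independent fair binary covariates $X_3,\dots,X_J$, each recorded with probability $1/2$, and let $\xi=\prod_{j\ge3}(2X_j-1)$. Generate $R_1$ and $R_2$ independently given $X$, with
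$$
q_1=\mu+\xi/4,\qquad q_2=\mu+4c\xi .
$$
Both probabilities lie in $[1/6,5/6]$, and averaging over $\xi$ recovers (6).

Unless all the added covariates are recorded, $\xi$ is a fair sign given their observed parts. The observed laws therefore differ only on an event of probability $2^{2-J}$. The total variation distance between the two samples is at most $N2^{2-J}$, and the two-point testing bound gives the claim. ∎

### 3.3 Adjustment with many incomplete covariates

The obstruction in Proposition 2 is a high-order interaction in the recording mechanism. We now bound such interactions. Expand a function on the cube as $f(x)=\sum_Sf_Sx_S$, and for $\rho\ge1$ define
$$
[f]_\rho=\sum_S|f_S|\rho^{|S|},\qquad \langle f\rangle_\rho=\max\bigl\{[f]_\rho,\ [f(1-\cdot)]_\rho\bigr\}.
$$
Both norms are submultiplicative and dominate $\max|f|$. Let $q_{j,t}$ denote $q_j$ with its $j$th argument fixed at $t\in\{0,1\}$.

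**Assumption 3.** There are constants $\rho\ge\sigma>1$ and $L\ge1$ such that:

(i) $\langle m\rangle_\rho\le L$ and $\langle1/p\rangle_\rho\le L$ in both arms;

(ii) $\langle1/q_{j,t}\rangle_\rho\le\rho/\sigma$ for all $j$ and $t$.

Since $\langle\exp f\rangle_\rho\le\exp\langle f\rangle_\rho$, part (i) holds with $L$ independent of $J$ when $m$ and $\operatorname{logit}p$ are affine with bounded $\ell_1$ coefficient norm. It also holds when they are sums of trees of bounded depth whose absolute leaf values have a bounded sum.

Part (ii) allows self-censoring of any strength: if $q_j$ depends only on $x_j$, take $\rho=\sigma/q$. It also allows moderate dependence on all the other covariates. For example, suppose that the odds $1/q_{j,t}-1$ are log-linear, that their slopes have $\ell_1$ norm at most $1/2$, and that they are at most $1/4$ at the all-zero and all-one vectors. Then $\langle1/q_{j,t}\rangle_2\le1+\exp(1)/4$, so (ii) holds with $\rho=2$ and $\sigma=1.15$.

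**Lemma 2.** *Under Assumptions 2 and 3(ii), every $f$ satisfies $[h_f]_\sigma\le\langle f\rangle_\rho$ and $[w_f]_\sigma\le\langle f\rangle_\rho$.*

*Proof.* We use an induction of the kind familiar from cluster expansions (Kotecký and Preiss, 1986). For disjoint sets $S$ and $T$, let
$$
M_{S,T}(x)=x_{S\cup T}\prod_{j\in S}q_j(x).
$$
We claim that the $U$-bridge of $M_{S,T}$ has $[\cdot]_\sigma$-norm at most $\sigma^{|S|}\rho^{|T|}$. If $T$ is empty, the bridge is $U_S$ and the claim holds. This includes the case $|S|=J$, and we proceed by downward induction on $|S|$.

If $T$ is nonempty, choose $k\in T$ and expand $1/q_{k,1}(x)=\sum_Dc_Dx_D$. Since $x_k=x_kq_k(x)/q_{k,1}(x)$,
$$
M_{S,T}=\sum_Dc_D\,M_{S\cup\{k\},\ (T\cup D)\setminus(S\cup\{k\})}.
$$
By the induction hypothesis, its bridge has norm at most
$$
\sum_D|c_D|\sigma^{|S|+1}\rho^{|T|-1+|D|}=\sigma^{|S|}\rho^{|T|}\,\frac{\sigma[1/q_{k,1}]_\rho}{\rho}\le\sigma^{|S|}\rho^{|T|}.
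$$
This proves the claim. Writing $f=\sum_Tf_TM_{\emptyset,T}$ gives $[h_f]_\sigma\le[f]_\rho$. Replacing $x$ by $1-x$ gives the bound for $w_f$. ∎

Lemma 2 allows us to solve (5) approximately over a set whose radius does not grow with $J$. Following the minimax balancing principle (Athey, Imbens and Wager, 2018; Kallus, Mao and Uehara, 2021), define the imbalance
$$
I(w)=\max_S\ \sigma^{-|S|}\bigl|\mathbb P_N[\{Aw(W)-1\}U_S]\bigr|,
$$
and set
$$
\tilde w\in\arg\min_{[w]_\sigma\le L}I(w),\qquad \tilde\psi=\mathbb P_N\{A\tilde w(W)Y\},\qquad \tilde\tau=\tilde\psi_1-\tilde\psi_0 .
$$

**Theorem 2.** *(a) Under Assumptions 1–3, for all $N$, $J$ and $\alpha\in(0,1)$, the following holds in each arm with probability at least $1-\alpha$:*
$$
|\tilde\psi-\psi|\le\frac{5L^2}{\pi}\,r,\qquad r=\sqrt{\frac{2\{c_\sigma\log J+\log(17/\alpha)\}}{N}},\qquad c_\sigma=\max_{k\ge0}k\sigma^{-2k}.
$$

*(b) Fix $c>0$ and $L\ge4$. There are $c_1,c_2>0$, depending only on $(c,\rho)$, with the following property. For all large $N$ and $N^c\le J\le\exp(c_1N)$, every estimator $\hat\tau$ satisfies*
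$$
\Pr\bigl(|\hat\tau-\tau|\ge c_2\sqrt{\log J/N}\bigr)\ge1/3
$$
*under some law satisfying Assumptions 1–3, even if it is given the complete covariates.*

In this range of $J$, the minimax rate is therefore the same with and without covariate missingness. If every $q_j\le0.9$, say, the sample contains no complete case with probability tending to one. Part (a) also gives a finite-sample confidence interval when $(L,\sigma)$ are specified.

*Proof of (a).* Let $(f_S)$ be any fixed family of variables bounded by one in absolute value. Apply Hoeffding's inequality to $f_S$ at the level $[2\{|S|\log J+\log(17/\alpha)\}/N]^{1/2}$. Since $\sum_SJ^{-|S|}\le\exp(1)$, a union bound gives
$$
\Pr\Bigl\{\max_S\sigma^{-|S|}|(\mathbb P_N-E)f_S|>r\Bigr\}\le\alpha/3. \tag{7}
$$

Let $h=h_m$ and $w=w_{1/p}$. By Lemma 2, both have $[\cdot]_\sigma$-norm at most $L$. Writing $h_S$ and $\tilde w_S$ for monomial coefficients, we have
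$$
\tilde\psi-\psi=\sum_S\tilde w_S\,\mathbb P_N[AW_S\{Y-h(U)\}]+\sum_Sh_S\,\mathbb P_N[\{A\tilde w(W)-1\}U_S]+\sum_Sh_S(\mathbb P_N-E)U_S .
$$
By Lemma 1(a), the variables $AW_S\{Y-h(U)\}$ and $\{Aw(W)-1\}U_S$ have mean zero. They are bounded by $2L/\pi$. Apply (7) to these two families, rescaled, and to $(U_S)$.

With probability at least $1-\alpha$, all three bounds hold. In absolute value, the first sum is then at most $2L^2r/\pi$. The second is at most $L\,I(\tilde w)\le L\,I(w)\le2L^2r/\pi$, and the third is at most $Lr$. ∎

*Proof of (b).* We use a standard sparse mixture argument; see Bradic et al. (2019) for related complete-data bounds. Let $X$ be uniform on the cube, and let the control arm have $Y=0$ and no dropout. Put
$$
k=\lceil3/c\rceil,\quad M=\binom Jk,\quad \kappa=(1+2\rho)^k,\quad \delta^2=\frac{\log M}{6N},\quad s=\Bigl\lfloor\frac1{2\kappa\delta}\Bigr\rfloor .
$$
For small $c_1$ and large $N$, we have $M\ge\max(N^2,J)$, $1\le s\le\sqrt N$ and $s\delta\ge1/(4\kappa)$.

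Draw a collection $\mathcal S$ of $s$ distinct $k$-element sets uniformly at random. In the treated arm, take $Y$ binary with
$$
p=\frac{1+f}2,\qquad m=\frac1{2(1+f)},\qquad f(x)=\delta\sum_{S\in\mathcal S}\prod_{j\in S}(2x_j-1).
$$
Since $\langle f\rangle_\rho\le1/2$, the geometric series gives $\langle1/p\rangle_\rho\le4$ and $\langle m\rangle_\rho\le1$. The null law $f=0$ has $\tau=1/2$. The products defining $f$ are orthonormal and have mean zero, so every alternative has
$$
\tau-\frac12=\frac12E\Bigl(\frac{f^2}{1+f}\Bigr)\ge\frac{s\delta^2}3\ge\frac{\delta}{12\kappa}. \tag{8}
$$

Given $X$ and $Z=1$, an observed success, an observed failure and dropout have probabilities $1/4$, $1/4+f/2$ and $1/2-f/2$. Under the null, the one-patient likelihood ratios of two alternatives therefore have inner product $1+\tfrac32\pi_1\delta^2H$, where $H=|\mathcal S\cap\mathcal S'|$.

For independent draws, $H$ is hypergeometric, and its moment generating function is at most that of the corresponding binomial (Hoeffding, 1963, Theorem 4). The chi-squared divergence of the mixture of $N$-patient laws from the null thus satisfies
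$$
1+\chi^2\le E\,M^{H/4}\le(1+sM^{-3/4})^s\le\exp(N^{-1/2}).
$$
The total variation distance tends to zero. Together with (8), this proves (b). ∎

Computing $\tilde w$ is a linear program. One may restrict both $w$ and $I$ to monomials of degree at most $k$. Truncating the true bridge changes its imbalance by at most $L\sigma^{-k}/\pi$, and each omitted imbalance is at most $2L\sigma^{-k}/\pi$. The error bound therefore increases by at most $3L^2\sigma^{-k}/\pi$, so $k=O(\log N)$ suffices.

### 3.4 Doubly robust weighting

When each covariate is censored only by its own value, $J+1$ equations are enough. Write $\tilde U=(1,U^T)^T$ and $\tilde W=(1,W^T)^T$, with coordinates indexed from $0$. Let
$$
w_\gamma(W)=1+\exp(\gamma^T\tilde W),\qquad \varphi(\gamma,\beta)=\beta^T\tilde U+Aw_\gamma(W)(Y-\beta^T\tilde U).
$$
For a fixed bound $B$, the procedure is as follows.

**S1.** In each arm, choose $\hat\gamma$ to minimize $\|\Psi_N(\gamma)\|_\infty$ over $\|\gamma\|_1\le B$, where
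$$
\Psi_N(\gamma)=\mathbb P_N[\{Aw_\gamma(W)-1\}\tilde U].
$$

**S2.** Set $\hat\psi=\mathbb P_N\{Aw_{\hat\gamma}(W)Y\}$ and $\hat\tau=\hat\psi_1-\hat\psi_0$.

**S3.** In each arm, obtain $\hat\beta$ from the linear equations
$$
\mathbb P_N\{A\exp(\hat\gamma^T\tilde W)\tilde W(Y-\beta^T\tilde U)\}=0. \tag{9}
$$

**S4.** Let $\hat v$ be the sample variance of $\varphi_1(\hat\gamma_1,\hat\beta_1)-\varphi_0(\hat\gamma_0,\hat\beta_0)$.

With complete covariates, this is calibrated logistic weighting (Graham, Pinto and Egel, 2012; Tan, 2020). Calibrating on variables other than those in the weights is an idea from survey sampling (Kott, 2006). Conditionally unbiased weights were used for measurement error by McCaffrey, Lockwood and Setodji (2013).

**Assumption 4.** The probability $q_j(x)$ equals an unknown $a_j$ when $x_j=1$ and an unknown $b_j$ when $x_j=0$. The function $p$ and the smallest eigenvalue of $\operatorname{Cov}(X)$ are at least $\eta>0$. In each arm, $\Psi(\gamma)=E\Psi_N(\gamma)$ has a zero $\gamma^*$ with $\|\gamma^*\|_1\le B-1$. The population version of (9) at $\gamma^*$ has a solution $\beta^*$ with $\|\beta^*\|_1\le B$.

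To interpret the condition on $\gamma^*$, suppose that dropout is logistic and that $\omega_j$ is its odds ratio for $X_j=0$ against $X_j=1$. Then $\gamma_j^*=\log\{1+(\omega_j-1)/b_j\}$. This exists when $\omega_j$ exceeds the missing proportion $1-b_j$, which is true for at least one of the two codings of each covariate.

**Theorem 3.** *Suppose that Assumptions 1, 2 and 4 hold with fixed constants, and that $J\log(2J)=o(\sqrt N)$. Suppose also that, in each arm, either $\operatorname{logit}p$ or $m$ is affine in $x$. Then $\Psi_N(\hat\gamma)=0$ with probability tending to one, and*
$$
\hat\psi-\psi=(\mathbb P_N-E)\varphi(\gamma^*,\beta^*)+o_p(N^{-1/2}),
$$
*where $\varphi(\gamma^*,\beta^*)$ is bounded uniformly in $J$. If the variance of $\varphi_1(\gamma_1^*,\beta_1^*)-\varphi_0(\gamma_0^*,\beta_0^*)$ is bounded away from zero, then $\sqrt{N/\hat v}\,(\hat\tau-\tau)$ converges in distribution to $\mathcal N(0,1)$.*

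*Proof.* Let $\varepsilon=\sqrt{\log(2J)/N}$, so that $J\varepsilon\to0$ and $J\varepsilon^2=o(N^{-1/2})$. Write $\|f\|^2=Ef(X)^2$. Constants $c,C>0$ do not depend on $J$ or $N$, and expectations treat estimated parameters as fixed.

*Preliminaries.* For any uniformly bounded variable $T$,
$$
\sup_{\|\gamma\|_1\le B}\ \max_{k,l}\ \bigl|(\mathbb P_N-E)\{T\exp(\gamma^T\tilde W)\tilde W_k\tilde U_l\}\bigr|=O_p(\varepsilon). \tag{10}
$$
To see this, expand the exponential. The term of degree $n$ has total absolute coefficient at most $B^n/n!$, and it involves at most $(J+1)^{n+2}$ bounded variables. By Hoeffding's inequality, their expected maximal deviation is at most $C\varepsilon\sqrt{n+2}$. Summing over $n$ proves (10).

Next, Assumptions 2 and 4 give
$$
G_\gamma(X):=E\{\exp(\gamma^T\tilde W)\mid X\}=\exp\Bigl\{\gamma_0+\sum_j\theta_j(1-X_j)\Bigr\},\qquad \theta_j=\log\{1-b_j+b_j\exp(\gamma_j)\}.
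$$
On the ball $\|\gamma\|_1\le B$, we have $q\exp(-B)\le d\theta_j/d\gamma_j\le1$ and $|\log G_\gamma|\le B$.

By the eigenvalue condition, the coefficients of an affine function $f$, written in terms of either $X$ or $1-X$, have $\ell_1$ norm at most $C\sqrt J\|f\|$. Using $E(U_j\mid X)=a_jX_j$ and differentiating $G_\gamma$ in $\gamma$, we obtain vectors $\mathbf u_f$ and $\mathbf v_f=\mathbf v_f(\gamma)$ such that
$$
E(\mathbf u_f^T\tilde U\mid X)=f,\qquad E\{\exp(\gamma^T\tilde W)\mathbf v_f^T\tilde W\mid X\}=G_\gamma f,\qquad \|\mathbf u_f\|_1+\|\mathbf v_f\|_1\le C\sqrt J\|f\|. \tag{11}
$$
Both maps from affine functions to $\mathbb R^{J+1}$ are linear bijections.

*Convergence of the weights.* The definition of $\hat\gamma$ and (10) give $\|\Psi(\hat\gamma)\|_\infty=O_p(\varepsilon)$. The function $D=\log G_{\hat\gamma}-\log G_{\gamma^*}$ is affine. By Lemma 1(a) and (11),
$$
c\|D\|^2\le E\{p(G_{\hat\gamma}-G_{\gamma^*})D\}=\mathbf u_D^T\{\Psi(\hat\gamma)-\Psi(\gamma^*)\}\le O_p(\sqrt J\varepsilon)\|D\|.
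$$
Hence
$$
\|D\|=O_p(\sqrt J\varepsilon),\qquad \|\hat\gamma-\gamma^*\|_1=O_p(J\varepsilon)=o_p(1). \tag{12}
$$

*Exact balance.* The Jacobian of $\Psi_N$ at $\hat\gamma$ is $H_N=\mathbb P_N\{A\exp(\hat\gamma^T\tilde W)\tilde U\tilde W^T\}$. From now on, evaluate $\mathbf v_f$ at $\hat\gamma$. By (10) and (11), with probability tending to one,
$$
\mathbf u_f^TH_N\mathbf v_f\ge E(pG_{\hat\gamma}f^2)-O_p(J\varepsilon)\|f\|^2\ge c\|f\|^2\quad\text{for all affine }f. \tag{13}
$$
Thus $H_N$ is invertible, and by (12) the point $\hat\gamma$ is interior to the ball. If $\Psi_N(\hat\gamma)$ were nonzero, a small step in the direction $-H_N^{-1}\Psi_N(\hat\gamma)$ would reduce its norm. Therefore $\Psi_N(\hat\gamma)=0$, and so $\hat\psi=\mathbb P_N\varphi(\hat\gamma,\beta^*)$.

*Double robustness.* Put $\zeta=m-E(\beta^{*T}\tilde U\mid X)$. By (11), the equations defining $\gamma^*$ and $\beta^*$ say that, for every affine $f$,
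$$
E[\{p(1+G_{\gamma^*})-1\}f]=0,\qquad E(pG_{\gamma^*}\zeta f)=0. \tag{14}
$$
If $m$ is affine, take $f=\zeta$ in the second equation to obtain $\zeta=0$. If $p=1/(1+G)$ with $\log G$ affine, take $f=\log G_{\gamma^*}-\log G$ in the first equation to obtain $G_{\gamma^*}=G$. In either case, (4) gives $E\varphi(\gamma^*,\beta^*)=\psi$.

*Linear expansion.* By (12) and (14),
$$
E\{\varphi(\hat\gamma,\beta^*)-\varphi(\gamma^*,\beta^*)\}=E[pG_{\gamma^*}\zeta\{\exp(D)-1-D\}]=O_p(J\varepsilon^2).
$$
The mean value theorem and (10), with $T=A(Y-\beta^{*T}\tilde U)$, give
$$
\bigl|(\mathbb P_N-E)\{\varphi(\hat\gamma,\beta^*)-\varphi(\gamma^*,\beta^*)\}\bigr|\le O_p(\varepsilon)\|\hat\gamma-\gamma^*\|_1=O_p(J\varepsilon^2).
$$
These two bounds prove the expansion. The function $\varphi(\gamma^*,\beta^*)$ is bounded by $B+\{1+\exp(B)\}(1+B)/\pi$.

*Variance estimation.* Choose the affine $f$ with $\mathbf u_f=\hat\beta-\beta^*$. Equations (9), (10), (13) and (14) give
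$$
\begin{aligned}
c\|f\|^2&\le\mathbf v_f^T\,\mathbb P_N\{A\exp(\hat\gamma^T\tilde W)\tilde W(Y-\beta^{*T}\tilde U)\}\\
&=E\{p(G_{\hat\gamma}-G_{\gamma^*})\zeta f\}+O_p(\sqrt J\varepsilon)\|f\|.
\end{aligned}
$$
By (12) and the Cauchy–Schwarz inequality, $\|f\|=O_p(\sqrt J\varepsilon)$, so $\|\hat\beta-\beta^*\|_1=o_p(1)$. Hence $\varphi(\hat\gamma,\hat\beta)-\varphi(\gamma^*,\beta^*)$ tends to zero in probability uniformly over the sample space, and $\hat v$ is consistent. The central limit theorem for bounded triangular arrays completes the proof. ∎

Theorem 3 and its proof are unchanged if some coordinates of $X$ are never missing and take values in $[0,1]$. Fully observed continuous covariates can therefore be included directly.

## 4 Numerical illustration

Let one covariate have prevalence $1/2$. It is recorded with probability $0.6$ when $X=1$ and $0.8$ when $X=0$. In one arm, take $p(0)=0.3$, $p(1)=0.9$, $m(0)=0.2$ and $m(1)=0.8$, so that $\psi=0.5$. The table gives the large-sample limits, calculated directly from these probabilities.

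| Method | Limit | Bias |
|---|---|---|
| Complete outcomes, no adjustment | 0.650 | 0.150 |
| Complete units, adjusted for $X$ | 0.457 | −0.043 |
| Missing-indicator weighting, saturated model | 0.534 | 0.034 |
| Weighting by (5) | 0.500 | 0 |

The weights in (5) are $w(0)=10/9$ and $w(1)=35/9$. A responder with a missing covariate receives the same weight as one with a recorded "yes". A responder with a recorded "no" receives more than the usual weight $1/p(0)=30/9$, to compensate for the "no" answers that went unrecorded. Balancing $U$ determines this excess without estimating either recording probability.

## 5 Discussion

Completeness conditions serve to recover the covariate distribution, which is more than a treatment comparison requires. For binary covariates under Assumption 2, the observed data determine that distribution to the extent needed for every standardized estimand. With bounded interactions, estimating the ATE also costs only a constant factor relative to complete covariates.

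The results have several limitations. Assumption 2 is substantive. It can fail when a whole questionnaire is lost at once, or when an unmeasured trait causes both item nonresponse and dropout. Proposition 1 shows that such settings, like self-censored covariates with three or more levels, need further assumptions. The assumption also neither implies nor follows from that of Chang et al. (2022), so comparing the two analyses can serve as a sensitivity check.

Some questions remain open. Proposition 2 shows that the mechanism must be restricted in high dimensions, but we have not shown that Assumption 3(ii) is the weakest restriction. The linear program in Section 3.3 has quasi-polynomial size, and we make no efficiency claim for the estimator in Section 3.4. For survival outcomes, Theorem 1 settles identification, while estimation with many covariates remains to be developed.

## References

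Allman, E. S., Matias, C. and Rhodes, J. A. (2009). Identifiability of parameters in latent structure models with many observed variables. *Annals of Statistics* 37.

Athey, S., Imbens, G. W. and Wager, S. (2018). Approximate residual balancing: debiased inference of average treatment effects in high dimensions. *Journal of the Royal Statistical Society B* 80.

Bradic, J., Chernozhukov, V., Newey, W. K. and Zhu, Y. (2019). Minimax semiparametric learning with approximate sparsity. arXiv:1912.12213.

Chang, C.-R., Song, Y., Li, F. and Wang, R. (2022). Covariate adjustment in randomized clinical trials with missing covariate and outcome data. arXiv:2207.07890.

Cui, Y., Pu, H., Shi, X., Miao, W. and Tchetgen Tchetgen, E. J. (2024). Semiparametric proximal causal inference. *Journal of the American Statistical Association* 119.

Deaner, B. (2022). Controlling for latent confounding with triple proxies. arXiv:2204.13815.

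Ding, P. and Geng, Z. (2014). Identifiability of subgroup causal effects in randomized experiments with nonignorable missing covariates. *Statistics in Medicine* 33.

Graham, B. S., Pinto, C. and Egel, D. (2012). Inverse probability tilting for moment condition models with missing data. *Review of Economic Studies* 79.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *Journal of the American Statistical Association* 58.

Kallus, N., Mao, X. and Uehara, M. (2021). Causal inference under unmeasured confounding with negative controls: a minimax learning approach. arXiv:2103.14029.

Kotecký, R. and Preiss, D. (1986). Cluster expansion for abstract polymer models. *Communications in Mathematical Physics* 103.

Kott, P. S. (2006). Using calibration weighting to adjust for nonresponse and coverage errors. *Survey Methodology* 32.

Kuroki, M. and Pearl, J. (2014). Measurement bias and effect restoration in causal inference. *Biometrika* 101.

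Li, Y., Miao, W., Shpitser, I. and Tchetgen Tchetgen, E. J. (2023). A self-censoring model for multivariate nonignorable nonmonotone missing data. *Biometrics* 79.

Malinsky, D., Shpitser, I. and Tchetgen Tchetgen, E. J. (2022). Semiparametric inference for nonmonotone missing-not-at-random data: the no self-censoring model. *Journal of the American Statistical Association* 117.

McCaffrey, D. F., Lockwood, J. R. and Setodji, C. M. (2013). Inverse probability weighting with error-prone covariates. *Biometrika* 100.

Miao, W., Geng, Z. and Tchetgen Tchetgen, E. J. (2018). Identifying causal effects with proxy variables of an unmeasured confounder. *Biometrika* 105.

Miao, W. and Tchetgen Tchetgen, E. J. (2018). Identification and inference with nonignorable missing covariate data. *Statistica Sinica* 28.

Robins, J. M., Rotnitzky, A. and Zhao, L. P. (1994). Estimation of regression coefficients when some regressors are not always observed. *Journal of the American Statistical Association* 89.

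Rosenbaum, P. R. and Rubin, D. B. (1984). Reducing bias in observational studies using subclassification on the propensity score. *Journal of the American Statistical Association* 79.

Tan, Z. (2020). Model-assisted inference for treatment effects using regularized calibrated estimation with high-dimensional data. *Annals of Statistics* 48.

Wen, L. and McGee, G. (2025). Estimating average causal effects with incomplete exposure and confounders. arXiv:2506.21786.

Yang, S., Wang, L. and Ding, P. (2019). Causal inference with confounders missing not at random. *Biometrika* 106.

Zhao, A. and Ding, P. (2024). To adjust or not to adjust? Estimating the average treatment effect in randomized experiments with missing covariates. *Journal of the American Statistical Association* 119.

Zhao, A., Ding, P. and Li, F. (2024). Covariate adjustment in randomized experiments with missing outcomes and covariates. *Biometrika* 111.

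Zuo, S., Wang, Y. and Yang, F. (2026). Identification and estimation of the conditional average treatment effect with nonignorable missing covariates, treatment, and outcome. arXiv:2602.19378.
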